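\documentclass[3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}

\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\al{\alpha}
\def\la{\lambda}
\def\ga{\gamma}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\g{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\fz{\mathfrak{z}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\op{\oplus}
\def\ot{\otimes}
\def\lcd{,\ldots,}
\def\U{\mathrm{U}}
\def\Zg{\mathrm{Z}(\mathfrak{g})}

\begin{document}

\begin{frontmatter}

\title{A Harish-Chandra isomorphism for spherical subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
Harish-Chandra isomorphism\sep
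Lepowsky homomorphism\sep
spherical subgroup\sep
Zhelobenko operator
\end{keyword}

\begin{abstract}
Let $K$ be a spherical subgroup of a connected complex reductive group with Lie
algebra $\g$, and let $V$ be a rational $K$-module. We describe the
$K$-invariants in $\U(\g)\ot V$ by one equation for each simple root. The
theorem of Khoroshkin, Nazarov and Vinberg is the case when $K$ is the whole
group. For symmetric subgroups we obtain the image of the Lepowsky homomorphism
in arbitrary real rank.
\end{abstract}

\end{frontmatter}

%=============================================================================

\section*{Introduction}

Let $\g=\fn_-\op\ft\op\fn_+$ be a triangular decomposition of the Lie algebra
of a connected complex reductive group $G$. Let $\al_1\lcd\al_r$ be the simple
roots, with the corresponding $\mathfrak{sl}_2$-triples $E_i,H_i,F_i$. For a
rational $G$-module $V$, the space $M=\U(\g)\ot V$ is a bimodule over $\U(\g)$.
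Khoroshkin, Nazarov and Vinberg proved \cite{KNV} that the projection of $M$ to
$M/(\fn_-M+M\fn_+)$ identifies $M^G$ with the space of elements of weight zero
fixed by the Zhelobenko operators $\xi_1\lcd\xi_r$. For $V=\CC$ this is the
theorem of Harish-Chandra on the centre of $\U(\g)$.

We extend their theorem from $G$ to an arbitrary \textit{spherical} subgroup
$K\subset G$, that is, to a closed subgroup with an open orbit on the flag
variety. The group $K$ need not be reductive or connected. The space $V$ is now
only a rational $K$-module, and need not be semisimple.

For a suitable triangular decomposition, the Lie algebra $\fk$ of $K$ satisfies
$\fn_-+\ft+\fk=\g$, and $\fk\cap\fn_-$ is generated by the elements $F_i$ with
$i$ in a certain set $I$. The elements $E_i$ with $i\in I$ also lie in $\fk$.
They generate a subalgebra $\fm_+$, and we put
$$
Z=M/(\fn_-M+M\fm_+).
$$
For $i\in I$ the operator $\xi_i$ is still defined on $Z$. For $i\notin I$ it
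is not, because the triple $E_i,H_i,F_i$ does not act on $V$. In its place we
use the series
$$
\zeta_i(m)=\sum_{k=0}^\infty\binom{H_i+k}{k}\,e_i^{-k}\,
(\ad X_i)(\ad X_i-c_i)\cdots(\ad X_i-(k-1)c_i)\,m ,
$$
taken modulo $\fn_-M$. Here $X_i\in\fk$ and the nilpotent element $e_i\in\g$
are both congruent to $E_i$ modulo $\fn_-+\ft$, while $c_i$ is a number; see
Section~2. Theorem~1 states that $M^K$ projects bijectively onto the space of
those elements of $Z$ which are invariant under the intersection of $K$ with
the maximal torus, under $\xi_i$ for $i\in I$, and under $\zeta_i$ for
$i\notin I$. The operators $\zeta_i$ are applied to the canonical lift of an
element of $Z$ to $M/\fn_-M$. For $K=G$ this is the main theorem of \cite{KNV}.
The class of subgroups cannot be enlarged: if $K$ is not spherical, then for
some $V$ even the map $M^K\to M/\fn_-M$ has a kernel, see Remark~\ref{sharp}.

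Now let $K$ be a symmetric subgroup, with an Iwasawa decomposition
$\g=\fu_-\op\fa\op\fk$. Lepowsky \cite{L} showed that projection parallel to
$\fu_-\U(\g)$ embeds $\U(\g)^K$ into $\U(\fa)\ot\U(\fk)$. Kostant and Tirao
\cite{KT} described the image after localization and completion. Tirao
\cite{Ti} derived from embeddings of Verma modules a system of linear equations
which hold on the image itself. Brega, Cagliero and Tirao
\cite{BCT1,BCT2,BCT3}, continuing \cite{Ti}, proved that these equations
determine the image for the groups of real rank one. They treated the
orthogonal, unitary, symplectic and exceptional cases separately. We do not know
of an earlier description of the image itself which covers higher real rank.

Our Proposition~4 gives such a description for every symmetric pair, and with
coefficients in any $V$. A complex simple root contributes equations of Tirao's
type. A real simple root $\al_i$ contributes a divisibility condition. Namely,
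for $X_i=E_i+F_i$, the component on which $\ad X_i$ has the eigenvalue $\pm2j$
must be the product of
$$
(H_i\pm X_i)(H_i\pm X_i-2)\cdots(H_i\pm X_i-2j+2)
$$
and of an element invariant under the shifted action of the simple reflection.

Several other developments of \cite{KNV} are known. Joseph gave a direct proof
of its main theorem \cite{J1}, and an analogue for another projection \cite{J2}.
Balagovi\'c \cite{Ba} extended its restriction theorem to quantum groups. For
trivial $V$, Shi \cite{S} has recently established the Harish-Chandra
isomorphism over any commutative ring. These works concern the invariants of
the whole group.

The proofs in \cite{KNV} and in \cite{BCT1,BCT2,BCT3} examine leading terms. We
argue differently. A solution of our equations defines a family of twisted
differential operators on the open $K$-orbit in the flag variety. The equations
force these operators to preserve the global sections of all dominant line
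bundles. Hence the operators have no poles, and the theorem of Beilinson and
Bernstein on global differential operators applies. This yields Theorem~2,
which also shows that $\zeta_1\lcd\zeta_r$ generate an action of the Weyl
group. The theorem of \cite{KNV} is not reproved here: we apply it to a Levi
subgroup, in order to pass from $M/\fn_-M$ to $Z$.

The use of Verma module embeddings in this problem is due to Tirao. For $c_i=0$
our series is modelled on conjugation by a complex power of a root vector, as
used by Mathieu \cite{Ma}. The parabolic intersection lemma of \cite{S} is
related to the last assertion of our Theorem~2. It singles out $\U(\g)$ by one
condition for each simple root, among operators which are already regular on
the whole flag variety.

%=============================================================================

\section{Notation}

Let $K$ be a spherical subgroup of $G$. Fix a Borel subgroup $B$ such that $BK$
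is open in $G$. Fix a parabolic subgroup $P\supset B$ and its Levi subgroup $L$,
with the commutator subgroup $L'$, such that
\begin{equation}\label{local}
L'\subset L\cap K=P\cap K .
\end{equation}
They exist by the local structure theorem of Brion, Luna and Vust \cite{BLV},
where $P$ is the stabilizer of $BK$ under left multiplication; see also
\cite[Section~4]{Tim}. Choose a maximal torus $T$ of $B\cap L$ and put
$T_0=T\cap K$. Lie algebras will be denoted by the corresponding Gothic letters.

We choose the positive roots so that $\fb=\ft\op\fn_-$. Let $I$ be the set of
all $i$ such that $\al_i$ is a root of $L$. Put $\fm_\pm=\fn_\pm\cap\fl$, and
let $\fu_\pm$ be the sum of the remaining root subspaces of $\fn_\pm$. Then
$$
\g=\fb+\fk,\qquad B\cap K=T_0\exp\fm_-,\qquad L\cap K=T_0L' .
$$
We normalize $[E_i,F_i]=H_i=\al_i^\vee$, and write $\g_i$ for the span of this
triple. The Weyl group $W$ has the shifted action on $\ft^*$, given on the
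simple reflections by
$$
s_i\circ\la=\la-(\la(H_i)+1)\,\al_i .
$$
It induces an action on the algebra $\U(\ft)$ of polynomial functions on
$\ft^*$.

Let $V$ be a rational $K$-module, that is, a union of finite-dimensional
algebraic $K$-modules. The group $K$ acts diagonally on $M=\U(\g)\ot V$. The
algebra $\U(\g)$ acts on $M$ by left multiplication in the first factor. A
commuting right action of $\U(\fk)$ is given by
$$
(u\ot v)\,X=uX\ot v-u\ot Xv\quad\text{for}\quad X\in\fk .
$$
The differential of the action of $K$ is $(\ad X)\,m=Xm-mX$. Put
$$
N=M/\fu_-M,\qquad Y=M/\fn_-M,\qquad Z=Y/Y\fm_+ .
$$
We have projections $M\to N\to Y\to Z$. The class of $m\in M$ in $Y$ will be
denoted by $[m]$. The groups $L\cap K$, $B\cap K$ and $T_0$ act on $N$, $Y$ and
$Z$ respectively.

Let $\fz$ be the centre of $\fl$. By the Poincar\'e--Birkhoff--Witt theorem,
\begin{equation}\label{levi}
N=\U(\fl')\ot V'\quad\text{where}\quad V'=\U(\fz)\ot\U(\fu_+)\ot V .
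\end{equation}
As a $\U(\fl')$-bimodule, this is the bimodule attached in \cite{KNV} to the
rational $L'$-module $V'$. Moreover $Z=N/(\fm_-N+N\fm_+)$. The left
$\U(\ft)$-modules
$$
Y=\U(\ft)\ot\U(\fn_+)\ot V\quad\text{and}\quad Z=\U(\ft)\ot\U(\fu_+)\ot V
$$
are free. So they embed into the modules $\overline Y$ and $\overline Z$
obtained by inverting the elements $\al^\vee+k$ for all roots $\al$ and all
$k\in\ZZ$.

For $\la\in\ft^*$ let $R_\la=\CC_\la\ot_{\U(\fb)}\U(\g)$ be the right Verma
module, with the generator $1_\la$. The \textit{value} of $y=[m]$ at $\la$ is
$$
y(\la)=1_\la\,m\in R_\la\ot V .
$$
An element of $Y$ is determined by its values on any Zariski dense subset of
$\ft^*$. The right action of $\U(\fk)$ on $M$ descends to $Y$ and to
$R_\la\ot V$. Since $\g=\fb+\fk$, we have
\begin{equation}\label{induced}
R_\la=\CC_\la\ot_{\U(\fb\cap\fk)}\U(\fk)
\end{equation}
as a right $\U(\fk)$-module. If $n=\la(H_i)+1$ is a positive integer, there is
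an embedding
$$
\iota:R_{s_i\circ\la}\to R_\la,\qquad 1_{s_i\circ\la}\,u\mapsto1_\la E_i^n\,u .
$$
Its tensor product with the identity map of $V$ will also be denoted by $\iota$.

%=============================================================================

\section{Zhelobenko operators}

For each $i=1\lcd r$ choose $X_i\in\fk$ with $X_i-E_i\in\fb$. Let $\fn_i^\pm$
be the sum of the root subspaces of $\fn_\pm$ other than that of $\pm\al_i$. The
subalgebras $\fn_i^\pm$ are normalized by $\ft+\g_i$. Write
$$
X_i\equiv E_i+H+aF_i\pmod{\fn_i^-}\quad\text{with}\quad H\in\ft,\ a\in\CC .
$$
Choose $t\in\CC$ such that $t^2+\al_i(H)\,t=a$. Put $\sigma_i=\exp(t\ad F_i)$
and
$$
e_i=\sigma_i(E_i)=E_i-tH_i-t^2F_i,\qquad C_i=H+tH_i,\qquad c_i=\al_i(C_i).
$$
Since $\sigma_i(C_i)=C_i+tc_iF_i$, our choice of $t$ gives
\begin{equation}\label{normal}
X_i\equiv e_i+\sigma_i(C_i)\pmod{\fn_i^-}.
\end{equation}
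For $i\in I$ we always take $X_i=E_i$, so that $e_i=E_i$ and $C_i=0$.

We have $\g=\fn_-\op\ft\op\CC e_i\op\fn_i^+$. Hence $Y$ is identified with the
space of polynomials in a variable $\tau$ with coefficients in
$A_i=\U(\ft)\ot\U(\fn_i^+)\ot V$, by the rule
$$
[\Phi\,e_i^k\,u\ot v]=(\Phi\ot u\ot v)\,\tau^k .
$$
Let $Y_i=A_i((\tau^{-1}))\supset Y$ be the space of formal Laurent series in
$\tau^{-1}$. Its elements can be evaluated at points of $\ft^*$ coefficientwise.

For every $m\in M$ there are polynomials $a_j(k)$ with coefficients in $A_i$,
non-zero for only finitely many $j\in\ZZ$, such that for all integers
$k\geqslant0$
\begin{equation}\label{powers}
[e_i^k\,m]=\sum_j a_j(k)\,\tau^{k+j}.
\end{equation}
Indeed, the left hand side vanishes for $m\in\fn_i^-M$. So it is enough to take
$m=F_i^p\,\sigma_i(\Phi)\,e_i^q\,u\ot v$ with $\Phi\in\U(\ft)$ and
$u\in\U(\fn_i^+)$. The relations in the triple $e_i,\sigma_i(H_i),F_i$ then give
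$$
[e_i^k\,m]=\prod_{l=0}^{p-1}(k-l)(H_i-k+l+1)\cdot
(\Phi_{k-p}\ot u\ot v)\,\tau^{k-p+q},
$$
where $\Phi_l(\la)=\Phi(\la-l\al_i)$. The polynomials $a_j$ are unique, and
depend linearly on $m$. We use \eqref{powers} as the definition of
$[e_i^k\,m]\in Y_i$ for negative integers $k$. Now put
\begin{equation}\label{zeta}
\zeta_i(m)=\sum_{k=0}^\infty\binom{H_i+k}{k}
\bigl[\,e_i^{-k}\,(\ad X_i)(\ad X_i-c_i)\cdots(\ad X_i-(k-1)c_i)\,m\,\bigr].
\end{equation}
The element $m$ lies in a finite-dimensional $K$-submodule of $M$. Hence the
degree in $\tau$ of the $k$th summand is at most a constant minus $k$, and the
series converges in $Y_i$. Clearly,
\begin{equation}\label{fixed}
\zeta_i(m)=[m]\quad\text{if}\quad(\ad X_i)\,m=0 .
\end{equation}

\begin{proposition}
Suppose that $n=\la(H_i)+1$ is a positive integer. Put
$$
p_{i\la}=\prod_{k=0}^{n-1}\,(X_i-\la(C_i)+kc_i)\in\U(\fk).
$$
Then $1_\la\,p_{i\la}=1_\la E_i^n$, the map $\iota$ is multiplication by
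$\tau^n$, and for all $m\in M$
\begin{equation}\label{key}
\tau^n\,\zeta_i(m)(s_i\circ\la)=[m](\la)\,p_{i\la}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mu=s_i\circ\la$ and $S=X_i-\la(C_i)$. We will write
$(S)_k=S(S+c_i)\cdots(S+(k-1)c_i)$, and similarly for other elements in place
of $S$. The vector $1_\la e_i^k$ is annihilated by $\fn_i^-$, and
$\sigma_i(C_i)$ multiplies it by $\la(C_i)-kc_i$. By \eqref{normal} we get
$1_\la e_i^k\,(S+kc_i)=1_\la e_i^{k+1}$. Therefore
\begin{equation}\label{rising}
1_\la\,(S)_k=1_\la\,e_i^k\quad\text{for}\quad k\geqslant0 .
\end{equation}
The element $F_i$ acts on $R_\la$ locally nilpotently, and annihilates both
$1_\la$ and $1_\la E_i^n$. Hence
$$
1_\la\,e_i^n=1_\la\exp(tF_i)\,E_i^n\exp(-tF_i)=1_\la E_i^n .
$$
The first two assertions follow. In particular, for $k\geqslant0$ we have
$$
\tau^n\,[e_i^k\,m](\mu)=[e_i^{n+k}\,m](\la).
$$
In the notation \eqref{powers} this means that $a_j(k)(\mu)=a_j(n+k)(\la)$ for
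each $j$. Both sides are polynomial in $k$, so the displayed equality holds for
all $k\in\ZZ$.

Since $\mu(H_i)=-n-1$, the value of $\binom{H_i+k}{k}$ at $\mu$ is
$(-1)^k\binom nk$. Using \eqref{rising}, we find that the left hand side of
\eqref{key} equals
$$
\sum_{k=0}^n\binom nk\,1_\la\,e_i^{n-k}\,(-\ad X_i)_k\,m
=1_\la\sum_{k=0}^n\binom nk\,(S)_{n-k}\,(-\ad X_i)_k\,m .
$$
Left multiplication by $S$ commutes with $\ad X_i$. By the Vandermonde
identity, the last sum is $(S-\ad X_i)_n\,m$. But $S-\ad X_i$ is the operator of
the right action of $S$ on $M$. So this sum equals $m\,(S)_n=m\,p_{i\la}$.
\qed
\end{proof}

The points $s_i\circ\la$ occurring in \eqref{key}, as $n$ varies, are Zariski
dense in $\ft^*$. Hence the equalities \eqref{key} determine $\zeta_i(m)$, and
we obtain

\begin{proposition}
The series $\zeta_i(m)$ depends only on $[m]$. The resulting map
$\zeta_i:Y\to Y_i$ satisfies
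$$
\zeta_i(\Phi\,y)=(s_i\circ\Phi)\,\zeta_i(y)\quad\text{for}\quad\Phi\in\U(\ft).
$$
For $y,y'\in Y$ we have $\zeta_i(y)=y'$ if and only if
$$
y(\la)\,p_{i\la}=\iota\bigl(y'(s_i\circ\la)\bigr)
\quad\text{whenever}\quad\la(H_i)\in\{0,1,2,\ldots\}.
$$
\end{proposition}

For $i\in I$ we also have the usual Zhelobenko operator
$\xi_i:Z\to\overline Z$ of \cite{KO,Z}, attached to the bimodule \eqref{levi}.
It sends the class of $m$ to the class of
$$
\sum_{k=0}^\infty\bigl(k!\,H_i(H_i-1)\cdots(H_i-k+1)\bigr)^{-1}
E_i^k\,(\ad F_i)^k\,\tilde s_i(m),
$$
where $\tilde s_i$ represents $s_i$ in the connected subgroup of $L'$ with the
Lie algebra $\g_i$.

To relate the two kinds of operators, we lift elements of $Z$ to $\overline Y$.
An element $X\in\fm_-$ acts on $\overline Y$ from the right as $-\ad X$, hence
locally nilpotently. If $\al$ is a root of $L$ and $k\in\ZZ$, then
$\al^\vee+k$ acts on $\overline Y$ from the right invertibly. Indeed, on each
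weight subspace of $T\cap L'$ it acts as left multiplication by $\al^\vee+l$
for some $l\in\ZZ$. Due to these two properties, the extremal projector $\pi$ of
$\fl'$ acts on $\overline Y$ from the right; see \cite{AST} and
\cite[Section~3]{KO}. It projects $\overline Y$ onto the subspace annihilated by
$\fm_-$, parallel to $\overline Y\fm_+$. So each $z\in Z$ has a unique preimage
$z^\sharp\in\overline Y$ such that $z^\sharp\,\fm_-=0$. Explicitly,
$z^\sharp=y\,\pi$ for any preimage $y$ of $z$.

%=============================================================================

\section{Harish-Chandra isomorphism}

First consider the conditions coming from the subgroup $L$. Put
$$
Q_0=\{\,z\in Z^{T_0}\ |\ \xi_i(z)=z\ \text{ for }\ i\in I\,\}.
$$

\begin{proposition}
The projection $N\to Z$ maps $N^{L\cap K}$ bijectively onto $Q_0$. If it takes
$x\in N^{L\cap K}$ to $z$, then $z^\sharp$ is the image of $x$ in $Y$.
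\end{proposition}

\begin{proof}
Apply \cite[Theorem~1]{KNV} to the group $L'$ and its module $V'$ from
\eqref{levi}. That theorem says that $N^{L'}$ projects bijectively onto the set
of those $z\in Z$ which have weight zero relative to $\ft\cap\fl'$ and are fixed
by all $\xi_i$ with $i\in I$. The projection commutes with $T_0$. Since
$T\cap L'\subset T_0$ and $L\cap K=T_0L'$, taking $T_0$-invariants gives the
first assertion. The image of $x$ in $Y$ is annihilated by $\ad\fm_-$, and hence
by the right action of $\fm_-$. This gives the second.
\qed
\end{proof}

In particular, $z^\sharp\in Y$ for $z\in Q_0$. Define
$$
Q=\{\,z\in Q_0\ |\ \zeta_i(z^\sharp)=z^\sharp\ \text{ for }\ i\notin I\,\}.
$$
Let $\ga:M^K\to Z$ be the map which takes an invariant to its class. Here is our
main result; we will prove it in Section~6.

\begin{theorem}
For any spherical subgroup $K\subset G$ and any rational $K$-module $V$, the
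map $\ga$ is a bijection from $M^K$ onto $Q$.
\end{theorem}

If $K=G$, then $L=G$, $T_0=T$, $\fm_+=\fn_+$ and $I=\{1\lcd r\}$. Our $Z$, $Q$
and $\ga$ then coincide with those of \cite{KNV}.

\begin{remark}
At the other extreme, let $K=\exp\fn_+$. Then $I$ is empty, $T_0$ is trivial,
$Z=Y$, and we can take $X_i=E_i$ for all $i$. By Proposition~2, the theorem
identifies $M^K$ with the space of polynomial maps $z:\ft^*\to\U(\fn_+)\ot V$
such that
$$
z(\la)\,E_i^n=E_i^n\,z(s_i\circ\la)
$$
for all $i$, all $n\geqslant1$, and all $\la$ with $\la(H_i)=n-1$.
\end{remark}

%=============================================================================

\section{Description of the space $Q$ for symmetric pairs}

In this section $K$ is an open subgroup of the fixed point group of an
involution $\theta$ of $G$. Let $\fa$ be a Cartan subspace of the
$(-1)$-eigenspace of $\theta$ in $\g$, and let $L$ be the centralizer of $\fa$
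in $G$. Choose a Cartan subalgebra $\ft=\ft_0\op\fa$ with $\ft_0\subset\fk$, and
choose the positive roots so that $\theta(\fu_+)=\fu_-$. Then $\fl'\subset\fk$,
and we have the Iwasawa decomposition $\g=\fu_-\op\fa\op\fk$. The group
$P=L\exp\fu_-$ satisfies \eqref{local}, because $P\cap\theta(P)=L$.

Put $M_\fk=\U(\fk)\ot V$. Then $N=\U(\fa)\ot M_\fk$, and we regard elements of
$N$ as polynomial maps $\fa^*\to M_\fk$. For $V=\CC$ the projection
\begin{equation}\label{lep}
M^K\to N^{L\cap K}=\U(\fa)\ot M_\fk^{\,L\cap K}
\end{equation}
is the Lepowsky homomorphism. By Theorem~1 and Proposition~3, the map
\eqref{lep} is injective, and its image is the subspace corresponding to $Q$.

For $i\notin I$ take $X_i=E_i+\theta(E_i)$. Let $x\in N^{L\cap K}$, and let $y$
be its image in $Y$. Then $y(\la)=1_\la\,x(\nu)$ where $\nu=\la|_\fa$. By
Propositions 1 and 2, the equality $\zeta_i(y)=y$ means that
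\begin{equation}\label{symm}
1_\la\bigl(x(\nu)\,p_{i\la}-p_{i\la}\,x(\nu-n\al_i)\bigr)=0
\quad\text{whenever}\quad n\geqslant1,\ \la(H_i)=n-1 .
\end{equation}
In the argument of $x$ the root $\al_i$ is restricted to $\fa$. Note that
$M_\fk/\fm_-M_\fk$ is a free left $\U(\ft_0)$-module. By \eqref{induced}, its
specialization at $\la|_{\ft_0}$ is $R_\la\ot V$. Write $H_i=H_i'+H_i''$ with
$H_i'\in\ft_0$ and $H_i''\in\fa$. There are two cases.

First let $\al_i$ be \textit{complex}, that is $\theta(\al_i)\neq-\al_i$. Then
$\theta(E_i)\in\fn_i^-$, so that $C_i=0$ and $p_{i\la}=X_i^n$. Further,
$H_i'\neq0$. For fixed $n$ and $\nu$, the restriction $\la|_{\ft_0}$ in
\eqref{symm} runs through the hyperplane $\la(H_i')=n-1-\nu(H_i'')$. Hence
\eqref{symm} holds if and only if for all $n\geqslant1$ and $\nu\in\fa^*$
\begin{equation}\label{complex}
x(\nu)\,X_i^n-X_i^n\,x(\nu-n\al_i)\in
\fm_-M_\fk+\bigl(H_i'+\nu(H_i'')-n+1\bigr)M_\fk .
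\end{equation}

Now let $\al_i$ be \textit{real}, that is $\theta(\al_i)=-\al_i$. Then
$H_i\in\fa$, and the shifted action of $s_i$ preserves $\U(\fa)$. We let $s_i$
act on $\U(\fa)\ot M_\fk$ through the first factor. Rescale $E_i$ and $F_i$ so
that $\theta(E_i)=F_i$. Then $X_i=E_i+F_i$, and we can take $t=1$, $C_i=H_i$,
$c_i=2$. So $p_{i\la}=\Pi_n(X_i)$ where
$$
\Pi_n(X)=(X-n+1)(X-n+3)\cdots(X+n-1).
$$
The restriction $\la|_{\ft_0}$ in \eqref{symm} is now arbitrary. Thus
\eqref{symm} says that the difference in brackets lies in $\fm_-M_\fk$. The root
$\al_i$ vanishes on $\ft_0$, so it is orthogonal to the simple roots of $L$, and
$\g_i$ commutes with $\fl'$. Hence that difference belongs to
$M_\fk^{L'}\subset N^{L'}$. Since $N^{L'}$ projects to $Z$ injectively by
\cite[Theorem~1]{KNV}, condition \eqref{symm} says that the difference is zero.

The element $X_i$ is conjugate to $H_i$ in $\g_i$. So it is the differential of
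a homomorphism $\CC^*\to K$, whose value at $-1$ is $\al_i^\vee(-1)\in T_0$.
This value fixes $x$. Therefore
\begin{equation}\label{components}
x=\sum_{j\in\ZZ}x_{ij}\quad\text{where}\quad(1\ot\ad X_i)\,x_{ij}=2j\,x_{ij}.
\end{equation}
We have $x_{ij}(\nu)\,X_i=(X_i-2j)\,x_{ij}(\nu)$. Hence \eqref{symm} is
equivalent to the equalities
\begin{equation}\label{real}
\Pi_n(X_i-2j)\,x_{ij}(\nu)=\Pi_n(X_i)\,(s_i\circ x_{ij})(\nu)
\end{equation}
for all $j\in\ZZ$, $n\geqslant1$ and all $\nu$ with $\nu(H_i)=n-1$. Denote by
$\varepsilon$ the sign of $j$, and put
$$
\Psi_j(H,X)=\prod_{l=0}^{|j|-1}(H+\varepsilon X-2l),\qquad
\Psi_{ij}=\Psi_j(H_i,X_i)\in\U(\fa)\ot\CC[X_i].
$$
The last algebra is commutative. It acts on $\U(\fa)\ot M_\fk$ by left
multiplication in each factor, and this module is free. We have the identity
$$
\Pi_n(X-2j)\,\Psi_j(n-1,X)=\Pi_n(X)\,\Psi_j(-n-1,X).
$$
Indeed, for $j\geqslant0$ both sides are the product of $X+n-1-2l$ over
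$l=0\lcd n+j-1$. The case $j<0$ follows by changing $X$ to $-X$.

Multiply \eqref{real} by $\Psi_j(n-1,X_i)$, use this identity, and cancel
$\Pi_n(X_i)$. The points $\nu$ in question are Zariski dense in $\fa^*$. So for
a given $j$, the equalities \eqref{real} are equivalent to
$$
(s_i\circ\Psi_{ij})\,x_{ij}=\Psi_{ij}\,(s_i\circ x_{ij}).
$$
The polynomials $\Psi_{ij}$ and $s_i\circ\Psi_{ij}$ have no common factor. Hence
the last equality means that $x_{ij}$ is the product of $\Psi_{ij}$ and of an
element fixed by $s_i$. We have proved

\begin{proposition}
An element $x\in\U(\fa)\ot(\U(\fk)\ot V)^{L\cap K}$ belongs to the image of
$(\U(\g)\ot V)^K$ if and only if the following holds for each $i\notin I$.
\begin{enumerate}
\item[\rm(a)] If $\al_i$ is complex, then \eqref{complex} holds for all
$n\geqslant1$ and $\nu\in\fa^*$.
\item[\rm(b)] If $\al_i$ is real, then each component in \eqref{components} has
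the form $x_{ij}=\Psi_{ij}\,\Theta_{ij}$, where
$\Theta_{ij}\in\U(\fa)\ot M_\fk$ and $s_i\circ\Theta_{ij}=\Theta_{ij}$.
\end{enumerate}
\end{proposition}

\begin{remark}
For a split real form only condition (b) occurs. Now let $\dim\fa=1$ and
$V=\CC$, and let $\al_i$ be complex. Then $x$ is a polynomial in $H_i''$ whose
coefficients commute with $H_i'$. By solving the equation $\la(H_i)=n-1$ for
$\nu$, we can rewrite \eqref{symm} as
$$
x(n-1-H_i')\,X_i^n\equiv X_i^n\,x(-n-1-H_i')\pmod{\fm_-\U(\fk)}.
$$
Up to the principal anti-automorphism of $\U(\g)$ and the opposite choice of
positive roots, these are Tirao's equations \cite[Definition~2.1]{BCT3}. So
Proposition~4 contains the rank one theorems of \cite{BCT1,BCT2,BCT3}, with a
proof which does not use the classification.
\end{remark}

%=============================================================================

\section{Flag variety calculation}

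We return to an arbitrary spherical subgroup $K$. Map the centre $\Zg$ of
$\U(\g)$ to $\U(\ft)$ by the projection parallel to $\fn_-\U(\g)$. By the
theorems of Harish-Chandra and Chevalley, $\Zg$ is identified with the algebra
of invariants of the shifted action of $W$, and $\U(\ft)$ is free over $\Zg$.
The group $W$ acts on $\U(\ft)\ot_{\Zg}M^K$ through the first factor. Averaging
over $W$ shows that the invariants of this action are $1\ot M^K\cong M^K$.

\begin{theorem}
The map
\begin{equation}\label{mult}
\U(\ft)\ot_{\Zg}M^K\to Y,\qquad\Phi\ot m\mapsto\Phi\,[m]
\end{equation}
is injective, and intertwines $s_i$ with $\zeta_i$ for $i=1\lcd r$. Its image is
the space of all $y\in Y^{B\cap K}$ such that $\zeta_1(y)\lcd\zeta_r(y)$ lie in
$Y$. Consequently, the operators $\zeta_i$ generate an action of $W$ on this
space, and $m\mapsto[m]$ is a bijection from $M^K$ onto the set of elements of
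$Y^{B\cap K}$ fixed by $\zeta_1\lcd\zeta_r$.
\end{theorem}

\begin{proof}
For $g\in G$ put $\fn_g=(\Ad g^{-1})\,\fn_-$. The spaces $\U(\g)/\fn_g\U(\g)$
are the fibres of a $G$-homogeneous bundle $\cD$ over the flag variety
$B\backslash G$. The standard filtration of $\U(\g)$ exhibits $\cD$ as a union
of vector bundles $\cD_d$ of finite rank. For $\Phi\in\U(\ft)$ and $u\in\U(\g)$
there is a section of $\cD$ whose value at $Bg$ is the class of
$((\Ad g^{-1})\Phi)\,u$. The sheaf of sections of $\cD$ is the universal sheaf
of twisted differential operators of Beilinson and Bernstein \cite{BB}. We use
the theorem that the sections just defined yield an isomorphism
\begin{equation}\label{global}
\U(\ft)\ot_{\Zg}\U(\g)\to\Gamma(B\backslash G,\cD),
\end{equation}
see \cite[Section~3]{Mi}. It is $G$-equivariant, with $G$ acting trivially on
$\U(\ft)$.

Tensor \eqref{global} with $V$ and take $K$-invariants. As $\U(\ft)$ is free
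over $\Zg$, the source of \eqref{mult} becomes the space of $K$-invariant global
sections of $\cD\ot V$. The fibre of $\cD\ot V$ at the base point is $Y$, and
\eqref{mult} is the evaluation at that point. Put $\Omega=BK$. The same
evaluation identifies the $K$-invariant sections over the dense open orbit
$B\backslash\Omega$ with $Y^{B\cap K}$. Hence \eqref{mult} is injective, and
takes values in $Y^{B\cap K}$. By \eqref{fixed} and Proposition~2,
$$
\zeta_i(\Phi\,[m])=(s_i\circ\Phi)\,[m]\in Y\quad\text{for}\quad m\in M^K .
$$

Now take any $y\in Y^{B\cap K}$ such that all $\zeta_i(y)$ lie in $Y$. Let $D$
be the corresponding invariant section over $B\backslash\Omega$. It is a section
of $\cD_d\ot V_0$ for some $d$ and some finite-dimensional submodule
$V_0\subset V$. It remains to show that $D$ is regular on the whole flag variety.

Let $\la$ be a dominant character of $T$. Extend it to $B$, and denote its
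differential by the same letter. Let $\cO_\la(\Omega)$ be the space of regular
functions $f$ on $\Omega$ such that $f(bg)=\la(b)f(g)$ for $b\in B$. Define
$\cO_\la(G)\subset\cO_\la(\Omega)$ in the same way. The group $K$ acts on these
spaces by right translations, and $\U(\g)$ acts by left invariant differential
operators. The number $(uf)(g)$ depends only on the class of $u$ modulo
$\fn_g\U(\g)$. Therefore $D$ defines a $K$-equivariant operator
$$
D:\cO_\la(\Omega)\to\cO_\la(\Omega)\ot V .
$$
We will prove that
\begin{equation}\label{preserve}
D\bigl(\cO_\la(G)\bigr)\subset\cO_\la(G)\ot V .
\end{equation}

Define a pairing of $R_\la$ with $\cO_\la(\Omega)$ by
$\langle1_\la u,f\rangle=(uf)(1)$. When one of the two spaces is tensored with
$V$, we use the same notation for the resulting pairing with values in $V$. A
function orthogonal to $R_\la$ has zero Taylor series at $1$, and hence
vanishes. By the Borel--Weil theorem, $\cO_\la(G)$ is the irreducible $G$-module
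of highest weight $\la$. The pairing identifies its dual with the irreducible
quotient of $R_\la$, which is $R_\la/J$ where
$$
J=J_1+\ldots+J_r,\qquad J_i=1_\la E_i^{\la(H_i)+1}\,\U(\g)
=\iota(R_{s_i\circ\la}).
$$

Since $y$ is invariant under $B\cap K$, we have $y(\la)X=\la(X)\,y(\la)$ for
$X\in\fb\cap\fk$. By \eqref{induced} there is a homomorphism of right
$\U(\fk)$-modules
$$
\varphi:R_\la\to R_\la\ot V,\qquad\varphi(1_\la)=y(\la).
$$
It is the transpose of $D$, that is
\begin{equation}\label{transpose}
\langle w,Df\rangle=\langle\varphi(w),f\rangle
\quad\text{for}\quad w\in R_\la,\ f\in\cO_\la(\Omega).
\end{equation}
Indeed, for $w=1_\la$ this is the definition of $D$. If it holds for some $w$
and all $f$, then for $X\in\fk$ the equivariance of $D$ gives
\begin{align*}
\langle wX,Df\rangle&=\langle w,D(Xf)\rangle-X\langle w,Df\rangle\\
&=\langle\varphi(w),Xf\rangle-X\langle\varphi(w),f\rangle
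=\langle\varphi(w)X,f\rangle .
\end{align*}
Since $R_\la=1_\la\U(\fk)$, we get \eqref{transpose}.

By Propositions 1 and 2, and by our assumption on $y$,
$$
\varphi\bigl(1_\la E_i^{\la(H_i)+1}\bigr)=y(\la)\,p_{i\la}
=\iota\bigl(\zeta_i(y)(s_i\circ\la)\bigr)\in J_i\ot V .
$$
The vector $1_\la E_i^{\la(H_i)+1}$ generates $J_i$ over $\U(\fk)$, by
\eqref{induced} applied to $s_i\circ\la$. Hence $\varphi(J)\subset J\ot V$. Now
let $f\in\cO_\la(G)$. By \eqref{transpose}, the linear map
$w\mapsto\langle w,Df\rangle$ from $R_\la$ to $V$ vanishes on $J$. So it has the
form $w\mapsto\langle w,f'\rangle$ with $f'\in\cO_\la(G)\ot V$. Then $Df-f'$ is
orthogonal to $R_\la$, and $Df=f'$. This proves \eqref{preserve}.

Next we check that the spaces $\cO_\la(G)$ detect the elements of any fibre of
$\cD$. Namely, suppose that $(uf)(g)=0$ for all dominant $\la$ and all
$f\in\cO_\la(G)$. We claim that $u\in\fn_g\U(\g)$. By translation we may assume
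that $g=1$. Modulo $\fn_-\U(\g)$, write $u=\sum_k\Phi_k u_k$ with
$\Phi_k\in\U(\ft)$ and with linearly independent weight vectors
$u_k\in\U(\fn_+)$. Then $\sum_k\Phi_k(\la)\,1_\la u_k\in J$ for every dominant
$\la$. Let all the numbers $\la(H_i)$ exceed the heights of the weights of all
$u_k$. Since $J_i=1_\la E_i^{\la(H_i)+1}\U(\fn_+)$, none of the weights of the
vectors $1_\la u_k$ then occurs in $J$. Hence $\Phi_k(\la)=0$. Such characters
$\la$ are Zariski dense in $\ft^*$, so all $\Phi_k$ vanish, as claimed.

Finally, suppose that $D$ has a pole of order $q>0$ along an irreducible divisor
in $B\backslash G$. Take a general point $Bg$ of this divisor, and a local
equation $h$ of the divisor at that point. The section $h^qD$ is regular at
$Bg$, and its value there is not zero. By \eqref{preserve}, for every dominant
$\la$ and every $f\in\cO_\la(G)$ the function $(h^qD)f=h^q\,(Df)$ vanishes at
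$g$. This contradicts the previous paragraph, applied to the components of
$h^qD$ in a basis of $V_0$. So $D$ has no polar divisor. The flag variety is
smooth, and hence $D$ is regular everywhere.
\qed
\end{proof}

%=============================================================================

\section{Proof of Theorem~1}

Let $m\in M^K$ and $z=\ga(m)$. The image of $m$ in $N$ is invariant under
$L\cap K$. By Proposition~3 we have $z\in Q_0$ and $z^\sharp=[m]$. Then $z\in Q$
by \eqref{fixed}. If $z=0$, then $[m]=0$, and $m=0$ by Theorem~2.

Conversely, let $z\in Q$. By Proposition~3 it comes from an element
$x\in N^{L\cap K}$, whose image in $Y$ is $z^\sharp$. Since
$B\cap K\subset L\cap K$, we have $z^\sharp\in Y^{B\cap K}$. Rational modules of
the semisimple group $L'$ are completely reducible, so $x$ has a representative
$m'\in M^{L'}$. For $i\in I$ we have $X_i=E_i\in\fl'$, and \eqref{fixed} applied
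to $m'$ gives $\zeta_i(z^\sharp)=z^\sharp$. For $i\notin I$ the same equality is
a part of the definition of $Q$. By Theorem~2 there exists $m\in M^K$ with
$[m]=z^\sharp$. Then $\ga(m)=z$, which completes the proof.

\begin{remark}\label{sharp}
Let $K\subset G$ be any closed subgroup such that $BK$ is not open. Let
$V=\CC[K]$, with the action by left translations. Then the projection
$M^K\to M/\fn_-M$ is not injective.

Indeed, $M^K$ consists of the maps $k\mapsto(\Ad k)\,u$ from $K$ to $\U(\g)$,
where $u\in\U(\g)$. Such a map lies in $\fn_-M$ if and only if the section $u$
of $\cD$ vanishes on the closure $\Sigma$ of $B\backslash BK$. Suppose that this
happens only for $u=0$. Then for all $d$
$$
\binom{d+\dim\g}{d}\leqslant\dim\Gamma(\Sigma,\cD_d)
\leqslant\sum_{j=0}^d\,\dim\Gamma(\Sigma,\cD_j/\cD_{j-1}),
$$
where $\cD_{-1}=0$. The direct sum of the spaces
$\Gamma(\Sigma,\cD_j/\cD_{j-1})$ over all $j$ is the algebra of regular
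functions on
$$
\{\,(Bg,\psi)\in\Sigma\times\g^*\ |\ \psi(\fn_g)=0\,\}.
$$
This variety is proper over $\g^*$, and has dimension
$\dim\Sigma+\dim\fb<\dim\g$. So that algebra is a finitely generated graded
module over the symmetric algebra of $\g$, with support of dimension less than
$\dim\g$. The last sum above is therefore $O(d^{\,\dim\g-1})$, a contradiction.
Thus the spherical subgroups are exactly those for which, with a suitable choice
of $B$, the projection $M^K\to M/\fn_-M$ is injective for every $V$.
\end{remark}

%=============================================================================

\end{document}
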